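\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fp}{\mathbb F_p}

\title{A Short Counting Proof for the Small Davenport Constant\\
of the Exponent-$p$ Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an odd prime $p$, consider the Heisenberg group
$H_{p^3}=\operatorname{UT}_3(\Fp)$. We give a short, self-contained proof of
Volkmann's theorem
\[
  \mathsf d(H_{p^3})=3p-3.
\]
Among any $3p-2$ group elements, Olson's congruence finds either a product-one
subsequence or a block whose projections to $\Fp^2$ span the plane and sum to
zero. The same congruence shows that a longest such block has more than $p$
terms. A greedy ordering of that block then provides at least $p-1$
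independent two-way choices for the central coordinate of a product, which is
enough to reach the identity.
\end{abstract}

\section{Introduction}

A sequence over a finite group $G$ is a finite multiset of elements of $G$. It
is \emph{product-one} if it is nonempty and its terms multiply to the identity
in some order. The small Davenport constant $\mathsf d(G)$ is the greatest
length of a sequence that has no product-one subsequence.

Throughout, $p$ is an odd prime, and $H_{p^3}$ is the group of matrices
\[
 M(a,b,c)=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix},
 \qquad a,b,c\in\Fp.
\]
The formula $\mathsf d(H_{p^3})=3p-3$ was proposed by Godara and Sarkar, who
established it for $p=3$ \cite{GodaraSarkar}. After computer-assisted proofs
for $p=5$ by White \cite{White} and for $p=7$ by Volkmann \cite{V343}, Volkmann
settled all odd primes \cite{Volkmann}. His proof shows, by a contraction
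induction, that a long noncollinear zero-sum block has many ordered products.
It then finds such a block by means of a relative subsum theorem, the equality
case of a cyclic subsum bound, a rigidity lemma, and a bound on the number of
terms on each line. Qu and Wang \cite{QuWang} take the result as an input to
determine the Gao constant of $H_{p^3}$. We know of no other proof for general
$p$.

This note keeps Volkmann's plan of looking for a long block, but obtains the
block from a count modulo $p$. A short block always contains a nonzero vector
that occurs fewer than $p$ times in the whole sequence, and Olson's congruence
\cite{Olson} allows this vector to be traded for two or more terms. This
observation replaces all four of the subsum and line estimates just listed. The
contraction induction is replaced by a greedy ordering.

Several devices are borrowed. Trading a term for a subsequence with the same
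sum, and combining orderings with central terms by Cauchy--Davenport, both
occur in \cite{Volkmann}. Olson's congruence is applied in additive coordinates
to $H_{27}\times C_3^r$ in \cite{V27}, and Chevalley--Warning is used for $p=5$
in \cite{White}. Enlarging a set of products by multiplying on either side is a
familiar technique; compare \cite{Grynkiewicz}. Everything we need is proved
below.

\section{Coordinates and alternating area}

Put $V=\Fp^2$ and $\omega\bigl((a,b),(a',b')\bigr)=ab'-a'b$, so that
$\omega(u,u')\ne0$ exactly when $u,u'$ are independent. Since $p$ is odd,
$M(a,b,c)\mapsto\bigl((a,b),\,2c-ab\bigr)$ is a bijection from $H_{p^3}$ to
$V\times\Fp$. It turns matrix multiplication into
\begin{equation}\label{eq:law}
  (u,c)(u',c')=\bigl(u+u',\ c+c'+\omega(u,u')\bigr).
\end{equation}
We use these coordinates from now on, and call $u$ the \emph{projection} of
$(u,c)$. The identity is $(0,0)$.

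Adapting a term from \cite{Volkmann}, we call a sequence of vectors a
\emph{mixed block} if it spans $V$ and has sum zero. Zero vectors are allowed,
and they count towards its length.

\section{Products of a long block}

\begin{lemma}[Greedy ordering]\label{lem:order}
A sequence of $m$ nonzero vectors that spans $V$ can be ordered as
$u_1,\ldots,u_m$ so that
\[
  d_i:=\omega(u_1+\cdots+u_{i-1},\,u_i)\ne0\qquad(2\le i\le m-1).
\]
\end{lemma}

\begin{proof}
Begin with two independent terms. For as long as possible, append an unused
term that is independent of the current sum. Let $u$ be the last term placed,
and let $s$ be the sum of the terms before it. As $s,u$ are independent,
$L=\langle s+u\rangle$ is a line and $s\notin L$. Every unused term lies on
$L$. Insert all of them just before $u$. Each inserted term is a nonzero vector
of $L$, while the sum before it lies in $s+L$ and hence outside $L$. So the
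condition holds at every position other than the first and the last.
\end{proof}

We need only the simplest case of the Cauchy--Davenport theorem: if
$A_1,\ldots,A_k$ are two-element subsets of $\Fp$, then
\begin{equation}\label{eq:CD}
  |A_1+\cdots+A_k|\ge\min(p,k+1).
\end{equation}
Indeed, adding a two-element set $\{a,b\}$ enlarges a nonempty set $A$ unless
$A+a=A+b$, and this equality forces $A=\Fp$.

\begin{lemma}[Long blocks]\label{lem:long}
If the projections of $n\ge p+1$ elements of $H_{p^3}$ form a mixed block, then
these elements have a product-one subsequence.
\end{lemma}

\begin{proof}
We may assume that no term is the identity. Number the terms $g_i=(u_i,c_i)$ so
that $u_1,\ldots,u_m$ are the nonzero projections, ordered as in
Lemma~\ref{lem:order}. Then $c_i\ne0$ for $i>m$.

Start with $g_1$ and multiply successively by $g_2,\ldots,g_m$, each time on
the right or on the left. By \eqref{eq:law}, step $i$ adds $c_i+d_i$ or
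$c_i-d_i$, respectively, to the last coordinate; at the final step
$d_m=\omega(-u_m,u_m)=0$. Then multiply by any selection of the central terms
$g_{m+1},\ldots,g_n$. In this way we obtain $(0,c)$, as the product of a
nonempty subsequence, for every
\[
  c\in c_1+\cdots+c_m+\sum_{i=2}^{m-1}\{d_i,-d_i\}+\sum_{i=m+1}^{n}\{0,c_i\}.
\]
There are $n-2\ge p-1$ two-element summands, so \eqref{eq:CD} allows $c=0$.
\end{proof}

\section{Lengthening a short block}

The following congruence is due to Olson \cite{Olson}. We recall its standard
polynomial proof.

\begin{lemma}[Olson's congruence]\label{lem:olson}
Let $(w_i)_{i\in I}$ be a finite family in $\Fp^k$ with $|I|>k(p-1)$. For every
$w\in\Fp^k$,
\[
  \sum_{\substack{J\subseteq I\\ \sum_{i\in J}w_i=w}}(-1)^{|J|}\equiv0\pmod p.
\]
\end{lemma}

\begin{proof}
Identify subsets of $I$ with points of $\{0,1\}^I$, and denote coordinates in
$\Fp^k$ by superscripts. The indicator function of the subsets in question is
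\[
  \prod_{\ell=1}^k\biggl(1-\Bigl(\sum_{i\in I}w_i^{(\ell)}X_i-w^{(\ell)}
  \Bigr)^{p-1}\biggr).
\]
Its degree is less than $|I|$, so each of its monomials omits a variable. The
alternating sum of such a monomial over $\{0,1\}^I$ is zero.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
If $u_1,\ldots,u_{3p-2}\in V$ contain a mixed block, then they contain one of
length at least $p+1$.
\end{lemma}

\begin{proof}
Let $T$ be the index set of a longest mixed block, and suppose that $|T|\le p$.
The block takes at least three distinct nonzero values. Otherwise its sum would
be $\alpha u+\beta u'$ with $u,u'$ independent and $0<\alpha,\beta<p$, which is
not zero. Since $3p-2<3p$, there is therefore a $j\in T$ such that $u_j$ is
nonzero and occurs fewer than $p$ times in the whole sequence.

Put $T'=T\setminus\{j\}$ and $I=\{1,\ldots,3p-2\}\setminus T'$. Then $j\in I$
and $|I|\ge2p-1$. Apply Lemma~\ref{lem:olson} to $(u_i)_{i\in I}$, with $k=2$
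and $w=u_j$. The empty set does not contribute, and the number of contributing
singletons lies between $1$ and $p-1$. Hence some $J\subseteq I$ with $|J|\ge2$
has sum $u_j$.

The vectors indexed by $T'$ sum to $-u_j$, so their span contains $u_j$ and is
still $V$. Thus $T'\cup J$ indexes a mixed block of length greater than $|T|$,
a contradiction.
\end{proof}

\section{The Heisenberg group}

\begin{theorem}[Volkmann]\label{thm:main}
If $p$ is an odd prime, then
\[
  \boxed{\mathsf d(H_{p^3})=3p-3.}
\]
\end{theorem}

\begin{proof}
The lower bound comes from the usual example. Let $e_1,e_2$ be a basis of $V$,
and take $p-1$ copies of each of $(e_1,0)$, $(e_2,0)$ and $(0,1)$. The
projections of a product-one subsequence sum to zero, so it can use only copies
of $(0,1)$. That element has order $p$, so no such subsequence exists.

For the upper bound, take any $3p-2$ elements $(u_i,c_i)$ and regard them as
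vectors in $\Fp^3$. Apply Lemma~\ref{lem:olson} with $k=3$ and $w=0$. The empty
set contributes $1$, so some nonempty $T$ satisfies
\[
  \sum_{i\in T}u_i=0,\qquad\sum_{i\in T}c_i=0.
\]
If the $u_i$ with $i\in T$ do not span $V$, then $\omega$ vanishes on their
span, and by \eqref{eq:law} the terms indexed by $T$ multiply to the identity.
If they do span $V$, they form a mixed block. Lemma~\ref{lem:exchange} then
gives a mixed block of length at least $p+1$, and Lemma~\ref{lem:long} gives a
product-one subsequence.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} is now complete. It needs no information on
the structure of zero-sum-free sequences, and it never has to bound the number
of central terms or of terms on a line.

As a by-product, a weighted form of the exchange count handles elementary
abelian direct factors. The case $p=3$ of the following statement is the main
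result of \cite{V27}, where it is also obtained by weighting signed counts of
zero-sum subsequences.

\begin{theorem}[Direct factors]
If $p$ is an odd prime and $r\ge0$, then
$\mathsf d(H_{p^3}\times C_p^r)=(r+3)(p-1)$.
\end{theorem}

\begin{proof}
For the lower bound, add $p-1$ copies of each basis vector of $C_p^r=\Fp^r$ to
the example above. For the upper bound, suppose that $n=(r+3)(p-1)+1$ elements
$(u_i,c_i,t_i)$, with $t_i\in\Fp^r$, have no product-one subsequence. Write
$u_T,c_T,t_T$ for the sums over an index set $T$, and let
$\mathcal Z=\{T:u_T=0,\ t_T=0\}$. The \emph{type} of $T$ is the multiset of
nonzero $u_i$ with $i\in T$. For a mixed block $B$ of nonzero vectors and for
$\gamma\in\Fp$, let $N_B(\gamma)\in\Fp$ be the sum of $(-1)^{|T|}$ over all
$T\in\mathcal Z$ of type $B$ with $c_T=\gamma$.

A nonempty $T\in\mathcal Z$ with $c_T=0$ is product-one unless its type spans
$V$. So Lemma~\ref{lem:olson}, with $k=r+3$, gives $\sum_BN_B(0)=-1$. Choose
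$B$ of greatest length $m$ such that $N_B$ is not identically zero. Order $B$
by Lemma~\ref{lem:order} and put $D=\sum_{i=2}^{m-1}\{d_i,-d_i\}$. Multiplying
on either side as in Lemma~\ref{lem:long}, and using all central terms, we can
order any $T\in\mathcal Z$ of type $B$ to have product $(0,c_T+\delta,0)$ for
any $\delta\in D$. Hence $N_B$ vanishes on $-D$. By \eqref{eq:CD}, it follows
that $m\le p$ and that the support of $N_B$ has at most $p-m+1$ points. Take a
polynomial $P$ of degree at most $p-m$ that is nonzero at exactly one of these
points.

Delete one term $u$ from $B$ to obtain $B'$, and let $f(T)$ count the
$(m-1)$-element subsets of $T$ of type $B'$. This number depends only on the
type of $T$, and it is a polynomial of degree $m-1$ on $\{0,1\}^n$. Thus
$f(T)P(c_T)$ has degree at most $p-1$, while the indicator of $\mathcal Z$ has
degree at most $(r+2)(p-1)$. The argument of Lemma~\ref{lem:olson} gives
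\[
  \sum_{T\in\mathcal Z}(-1)^{|T|}f(T)P(c_T)=0.
\]
Group this sum by type. Since $B'$ spans $V$ and sums to $-u\ne0$, a zero-sum
type containing $B'$ is either $B$ or a longer mixed block. The longer blocks
contribute zero by the choice of $B$. So the sum equals
$\mu\sum_\gamma P(\gamma)N_B(\gamma)$, where $\mu$ is the multiplicity of $u$
in $B$. As $0<\mu<m\le p$, this is nonzero, a contradiction.
\end{proof}

\paragraph{AI disclosure.}
This note was written by an AI system. None of its arguments relies on machine
computation.

\end{document}
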